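\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator*{\Res}{Res}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf Gel'fand-Zetlin Formulas for Covariant Representations\\[1mm]
of the Lie Superalgebra $\gl(m|n)$ from Young's Orthogonal Form}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the formulas of Stoilova and Van der Jeugt for the action of
$\gl(m|n)$ on the Gel'fand-Zetlin basis of an irreducible covariant tensor representation.
The basis vectors are written as explicit tensors by means of Young's orthogonal form.
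All matrix elements of the generators, with their signs, are then obtained from one inner product,
and no defining relation has to be verified.
The Clebsch-Gordan coefficients for the tensor product with the natural representation
are derived from the same construction, and some signs in their printed form are corrected.
\end{abstract}

\section{Introduction}

The formulas of Gel'fand and Zetlin~\cite{GZ} describe the generators of $\gl(m)$ in a basis
adapted to a chain of subalgebras, the GZ-basis. Palev~\cite{Palev} found their analogue for the
essentially typical representations of $\gl(m|n)$. Stoilova and Van der Jeugt~\cite[Theorem~7]{SV}
treated all irreducible covariant tensor representations, typical or not. With the parastatistics
Fock space in view, they also gave the Clebsch-Gordan coefficients for tensoring with the natural
representation~\cite[Theorem~8]{SV}. Their formulas for the generators have since been extended to
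infinite-dimensional modules~\cite{FSZ} and applied to super Yangians~\cite{Lu,FLZ}.

The proof outlined in~\cite{SV} substitutes the formulas into the Cartan-Kac and Serre relations.
It needs a rational identity from~\cite{PSJ}, long calculations for the Serre relations, and an
argument for irreducibility. Gould, Isaac and Werry~\cite{GIW1,GIW2,WIG} derived matrix elements and
reduced Wigner coefficients for a wider class of unitary modules from characteristic identities,
shift operators and eigenvalues of invariants. Their method gives the squares of the matrix
elements of the Chevalley generators, the phases being assigned by a convention.
Molev~\cite{Molev} constructed a different basis of the covariant modules, using Yangians.

Here we write down the basis vectors themselves and let the generators act on them.
For the action of the generators only two classical results are used: the decomposition of tensor
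space, by which the covariant modules are defined, and Young's $2\times2$ matrices for the adjacent
transpositions. The outcome is a single product formula, \eqref{box}, for even and odd generators
and for typical and atypical modules alike. The formulas of~\cite{SV} are what remains of this
product after telescoping.

The idea of reaching GZ-vectors through the symmetric group is old, and we claim no credit for it.
See Moshinsky~\cite{Mosh} and Patterson and Harter~\cite{PH} for unitary groups, Jucys~\cite{Jucys}
for their Clebsch-Gordan coefficients, and Chen and Chen~\cite{CC} for the graded case.
Two recent papers are close to ours. Burchardt et al.~\cite{BFG} identify the GZ-basis of $\gl(m)$
with invariants of Young subgroups by recoupling theory. Jing, Liu and Zhang~\cite{JLZ} relate the
GZ-basis of $\gl(m|n)$ to Young's basis up to nonzero constants, using the formulas of~\cite{SV}.
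Our argument goes in the opposite direction. It starts from a product formula for these constants,
which makes the required inner products factorize.

Section~\ref{sec:prelim} fixes the notation and states the two classical results.
In section~\ref{sec:rep} we construct the basis and prove the main theorem, Theorem~\ref{main}.
Section~\ref{sec:CGC} deals with the Clebsch-Gordan coefficients.

\section{The Lie superalgebra $\gl(m|n)$ and the symmetric group}\label{sec:prelim}

Let $m\geq1$, $n\geq0$ and $r=m+n$. The natural module $V$ of $\g=\gl(m|n)$ has an orthonormal basis
$v_1,\ldots,v_r$, where $v_p$ is even for $p\leq m$ and odd for $p>m$. Put
$\varepsilon_p=(-1)^{\deg v_p}$. In terms of matrix units, the Chevalley generators are
$h_p=e_{pp}$, $e_p=e_{p,p+1}$ and $f_p=e_{p+1,p}$; only $e_m$ and $f_m$ are odd.
Let $\g_p$ be the span of the $e_{ij}$ with $i,j\leq p$. The action on a tensor product is
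\begin{equation}
g(u\otimes v)=gu\otimes v+(-1)^{\deg g\,\deg u}\,u\otimes gv. \label{leibniz}
\end{equation}
On $V^{\otimes N}$ the operators $e_p$ and $f_p$ are adjoint to each other. The symmetric group
$\Sym_N$ acts unitarily on $V^{\otimes N}$ and commutes with $\g$: the transposition $(i,i+1)$
exchanges two neighbouring factors, with a minus sign if both are odd.

Partitions are identified with their Young diagrams~\cite{Mac}. A box $x$ in row $i$ and column $j$
has the (shifted) content
\[
c(x)=j-i+m+1 .
\]
It is called \emph{high} if $i\leq m$ and \emph{low} otherwise. A \emph{$p$-strip} is a skew diagram
with no two boxes in one column if $p\leq m$, and with no two boxes in one row if $p>m$.
Along a strip the contents increase strictly from south-west to north-east, and they differ by $1$
only for neighbouring boxes. A \emph{supertableau} $T$ of shape $\lambda$ is a chain of diagrams
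\[
\emptyset=\lambda^0\subseteq\lambda^1\subseteq\cdots\subseteq\lambda^r=\lambda
\]
in which each $T_p=\lambda^p/\lambda^{p-1}$ is a $p$-strip. We write $T(x)=p$ for $x\in T_p$.
The first classical result is due to Berele and Regev~\cite{BR} and Sergeev~\cite{Sergeev};
for the highest weight see also~\cite{JHKT}.

\begin{theo}\label{duality}
Let $S^\lambda$ denote the irreducible $\Sym_N$ modules. Then
$V^{\otimes N}\cong\bigoplus_\lambda V_\lambda\otimes S^\lambda$, summed over the partitions of $N$
with $\lambda_{m+1}\leq n$. The $\g$ module $V_\lambda$ is irreducible, its dimension is the number
of supertableaux of shape $\lambda$, and its highest weight $[\mu]^r$ has the components
$\mu_{ir}=\lambda_i$ $(i\leq m)$ and $\mu_{m+j,r}=\max\{0,\lambda'_j-m\}$ $(j\leq n)$.
\end{theo}

The $V_\lambda=V([\mu]^r)$ are the irreducible covariant tensor modules.
An ordering of the boxes of a diagram or skew diagram is \emph{standard} if every box comes after its
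left and upper neighbours in that diagram. A standard tableau is a standard ordering
$t=(x_1,\ldots,x_N)$ of $\lambda$. The second classical result is Young's orthogonal
form~\cite{JK,VO}.

\begin{theo}\label{young}
The module $S^\lambda$ has an orthonormal basis, labelled by the standard tableaux $t$, in which
\[
(i,i+1)\,t=\frac1d\,t+\sqrt{1-\frac1{d^2}}\;t',\qquad d=c(x_{i+1})-c(x_i).
\]
Here $t'$ is $t$ with $x_i$ and $x_{i+1}$ exchanged. It is standard, and $|d|>1$, unless these two
boxes are neighbours in a row $(d=1)$ or in a column $(d=-1)$.
\end{theo}

Since $S^\lambda$ is self-dual, Theorem~\ref{duality} allows us to take
\begin{equation}
V_\lambda=(V^{\otimes N}\otimes S^\lambda)^{\Sym_N}, \label{model}
\end{equation}
with $\g$ acting on the first factor.

\section{The Gel'fand-Zetlin basis of a covariant representation}\label{sec:rep}

For boxes $x,y$ with different contents define
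\begin{equation}
w_p(x,y)=\sqrt{1+\frac{\varepsilon_p}{c(y)-c(x)}}\;\times
\begin{cases}\varepsilon_p&\hbox{if } c(x)<c(y),\\ 1&\hbox{if } c(x)>c(y).\end{cases} \label{w}
\end{equation}
For $x,y$ in a $p$-strip, this vanishes exactly when $y$ is the left or upper neighbour of $x$.

Let $T$ be a supertableau of shape $\lambda$. Its weight $\alpha$ is given by $\alpha_p=|T_p|$. Put
\[
\alpha!=\alpha_1!\cdots\alpha_r!,\qquad
\Sym_\alpha=\Sym_{\alpha_1}\times\cdots\times\Sym_{\alpha_r},\qquad
v^\alpha=v_1^{\otimes\alpha_1}\otimes\cdots\otimes v_r^{\otimes\alpha_r}.
\]
Let $[T]$ be the set of standard tableaux which list first the boxes of $T_1$, then those of $T_2$,
and so on. An element of $[T]$ is an independent choice of a standard ordering of each strip. Define
\begin{equation}
u_T=\sum_{t\in[T]}\Bigl(\prod_{p=1}^r\
\prod_{\substack{x,y\in T_p\\ x\text{ before }y\text{ in }t}}w_p(x,y)\Bigr)\,t\ \in S^\lambda .
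\label{u}
\end{equation}

\begin{prop}\label{strip}
{\rm (a)} The vector $v^\alpha\otimes u_T$ is fixed by $\Sym_\alpha$.

\noindent{\rm (b)} For a $p$-strip with $k$ boxes, the sum of $\prod_{i<j}w_p(x_i,x_j)^2$ over its
standard orderings $(x_1,\ldots,x_k)$ is $k!$. In particular $\langle u_T,u_T\rangle=\alpha!$.
\end{prop}

\begin{pf}
Write $\varepsilon=\varepsilon_p$.

(a) A transposition $(i,i+1)$ in the factor $\Sym_{\alpha_p}$ multiplies $v^\alpha$ by
$\varepsilon$, so we must show that it does the same to $u_T$. Let $t\in[T]$. If $x_i$ and $x_{i+1}$
are neighbours, then $d=\varepsilon$ because $T_p$ is a $p$-strip, and $t$ is multiplied by
$\varepsilon$. The other elements of $[T]$ form pairs $t,t'$, named so that $d>1$ for $t$.
The coefficients of $t$ and $t'$ in \eqref{u} differ in one factor only, and
\[
\begin{pmatrix}1/d&\sqrt{1-1/d^2}\\ \sqrt{1-1/d^2}&-1/d\end{pmatrix}
\begin{pmatrix}\varepsilon\sqrt{1+\varepsilon/d}\\ \sqrt{1-\varepsilon/d}\end{pmatrix}
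=\varepsilon
\begin{pmatrix}\varepsilon\sqrt{1+\varepsilon/d}\\ \sqrt{1-\varepsilon/d}\end{pmatrix}.
\]

(b) The product vanishes for nonstandard orderings, so we may sum over all orderings. It remains
to see that
\begin{equation}
\sum_{\pi\in\Sym_k}\ \prod_{i<j}
\frac{z_{\pi(j)}-z_{\pi(i)}+\varepsilon}{z_{\pi(j)}-z_{\pi(i)}}=k!\,, \label{sym}
\end{equation}
a well-known identity (compare~\cite[III.1]{Mac}). The left hand side times
$\Delta=\prod_{i<j}(z_j-z_i)$ is an alternating polynomial of degree at most $\deg\Delta$, hence a
constant multiple of $\Delta$. Its part of top degree is $k!\,\Delta$.
\end{pf}

By part (a), the vector
\begin{equation}
|T\rangle=\frac1{\sqrt{N!}}\sum_{\pi\in\Sym_N/\Sym_\alpha}\pi\,(v^\alpha\otimes u_T) \label{vector}
\end{equation}
is well defined and lies in the space \eqref{model}. The action of $\g$ on these vectors is easily found.

\begin{prop}\label{action}
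The vectors $|T\rangle$ form an orthonormal basis of $V_\lambda$, and
$h_p|T\rangle=\alpha_p|T\rangle$. The matrix element
$\langle U|e_p|T\rangle=\langle T|f_p|U\rangle$ vanishes unless $U$ arises from $T$ by moving one box
$b$ from $T_{p+1}$ to $T_p$. In that case
\begin{equation}
\langle U|e_p|T\rangle=\prod_{x\in T_p}w_p(x,b)\prod_{x\in U_{p+1}}w_{p+1}(b,x). \label{box}
\end{equation}
\end{prop}

\begin{pf}
The $N!/\alpha!$ terms of the sum in \eqref{vector} involve different monomials of $V^{\otimes N}$,
and each has squared norm $\alpha!$. So $|T\rangle$ is a unit vector of weight $\alpha$.
Different supertableaux of the same weight have disjoint sets $[T]$. Hence the $|T\rangle$ are
orthonormal, and their number is $\dim V_\lambda$ by Theorem~\ref{duality}.

By \eqref{leibniz}, $e_p(v^\alpha\otimes u_T)$ is a sum of $\alpha_{p+1}$ terms, one for each factor
$v_{p+1}$. The first is $v^\beta\otimes u_T$, where
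$\beta=(\ldots,\alpha_p+1,\alpha_{p+1}-1,\ldots)$. It carries no sign, since $e_p$ is odd only for
$p=m$ and then passes even factors only. By Proposition~\ref{strip}(a), the other terms are images
of the first under $\Sym_\alpha$. As $|U\rangle$ is invariant, we get for $U$ of weight $\beta$
\[
\langle U|e_p|T\rangle
=\frac{\sqrt{N!}}{\alpha!}\,\alpha_{p+1}\,\langle U|\,v^\beta\otimes u_T\rangle
=\frac{\alpha_{p+1}}{\alpha!}\,\langle u_U,u_T\rangle .
\]
The sets $[T]$ and $[U]$ meet only if $U$ arises from $T$ as stated. Their common elements then list
\[
T_1,\ \ldots,\ T_p,\ b,\ U_{p+1},\ T_{p+2},\ \ldots,\ T_r,
\]
each strip in any standard order. For such a tableau, the product of its coefficients in $u_T$ and
$u_U$ is the right hand side of \eqref{box} times the squares of the weights \eqref{w} of all pairs
inside these strips. By Proposition~\ref{strip}(b), the latter products sum to
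$\alpha!/\alpha_{p+1}$.
\end{pf}

It only remains to express \eqref{box} in the notation of~\cite{SV}. Let $\mu_{ip}$ be the length of
row $i$ of $\lambda^p$ for $i\leq\min(p,m)$, and let $\mu_{m+j,p}$ be the number of low boxes in
column $j$ of $\lambda^p$ for $j\leq p-m$. These rows and columns contain all of $\lambda^p$.
We obtain a bijection between the supertableaux of shape $\lambda$ and the \emph{GZ-patterns}
with top row $[\mu]^r$, that is, the arrays $\mu=(\mu_{ip})_{1\leq i\leq p\leq r}$ of nonnegative
integers with
\begin{equation}
\begin{array}{lll}
1.&\mu_{1p}\geq\cdots\geq\mu_{mp}\geq\#\{s>m:\mu_{sp}>0\},& m<p\leq r;\\
2.&\theta_{ip}:=\mu_{i,p+1}-\mu_{ip}\in\{0,1\},& i\leq m\leq p<r;\\
3.&\mu_{i,p+1}\geq\mu_{ip}\geq\mu_{i+1,p+1},& i\leq p<m\ \hbox{ or }\ m<i\leq p<r.
\end{array}\label{pattern}
\end{equation}
Indeed, by 1 and 3 every row of the array describes a diagram. For $p<m$, condition 3 is the strip
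condition on $T_{p+1}$. For $p\geq m$, conditions 2 and 3 are the strip conditions on its high and
its low boxes. These are the patterns of~\cite[Proposition~6]{SV}, whose fourth condition says that
$\mu_{mm}\geq0$. As in~\cite{SV}, put
\[
l_{ip}=\mu_{ip}-i+m+1\quad(i\leq m),\qquad l_{sp}=-\mu_{sp}+s-m\quad(s>m).
\]
If $\mu$ is the pattern of $T$, we define the GZ-vector $|\mu)=|T)=(-1)^{\eta(T)}|T\rangle$, where
\begin{equation}
\eta(T)=\#\{(x,y):\ y\hbox{ low},\ x\hbox{ above }y,\ T(x)>T(y)\}
+\sum_{i=1}^m(i-1)(\mu_{ir}-\mu_{im}). \label{eta}
\end{equation}
The words ``above'' and ``below'' always compare rows only. Let $\mu_{\pm jp}$ be the array $\mu$
with $\pm1$ added to the entry $\mu_{jp}$. We can now state the main theorem.

\begin{theo}[Stoilova and Van der Jeugt]\label{main}
The vectors $|\mu)$ form an orthonormal basis of the irreducible covariant tensor module
$V([\mu]^r)$, and
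\begin{gather*}
h_p|\mu)=\Bigl(\sum_{j=1}^p\mu_{jp}-\sum_{j=1}^{p-1}\mu_{j,p-1}\Bigr)|\mu),\\
e_p|\mu)=\sum_{j=1}^pE_{jp}(\mu)\,|\mu_{+jp}),\qquad
f_p|\mu)=\sum_{j=1}^pE_{jp}(\mu_{-jp})\,|\mu_{-jp}),
\end{gather*}
where arrays that are not GZ-patterns are omitted. For $j\leq p<m$,
\begin{equation}
E_{jp}=\left(-\frac{\prod_{k=1}^{p+1}(l_{k,p+1}-l_{jp})\prod_{k=1}^{p-1}(l_{k,p-1}-l_{jp}-1)}
{\prod_{k=1,\,k\neq j}^p(l_{kp}-l_{jp})(l_{kp}-l_{jp}-1)}\right)^{1/2}. \label{E1}
\end{equation}
For $i\leq m$,
\begin{equation}
E_{im}=(-1)^{i-1+\theta_{1m}+\cdots+\theta_{i-1,m}}
\left((l_{i,m+1}-l_{m+1,m+1})\frac{\prod_{k=1}^{m-1}(l_{k,m-1}-l_{i,m+1})}
{\prod_{k=1,\,k\neq i}^m(l_{k,m+1}-l_{i,m+1})}\right)^{1/2}. \label{E2}
\end{equation}
For $i\leq m<p$,
\begin{align}
E_{ip}={}&(-1)^{\theta_{1p}+\cdots+\theta_{i-1,p}+\theta_{i+1,p-1}+\cdots+\theta_{m,p-1}}
\prod_{\substack{k=1\\k\neq i}}^m\left(\frac{(l_{i,p+1}-l_{kp})(l_{i,p+1}-l_{kp}-1)}
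{(l_{i,p+1}-l_{k,p+1})(l_{i,p+1}-l_{k,p-1}-1)}\right)^{1/2}\nonumber\\
&\times\left(\frac{\prod_{q=m+1}^{p-1}(l_{i,p+1}-l_{q,p-1}-1)\prod_{q=m+1}^{p+1}(l_{i,p+1}-l_{q,p+1})}
{\prod_{q=m+1}^p(l_{i,p+1}-l_{qp}-1)(l_{i,p+1}-l_{qp})}\right)^{1/2}. \label{E3}
\end{align}
For $m<s\leq p$,
\begin{align}
E_{sp}={}&\prod_{k=1}^m\left(\frac{(l_{kp}-l_{sp})(l_{kp}-l_{sp}+1)}
{(l_{k,p+1}-l_{sp})(l_{k,p-1}-l_{sp}+1)}\right)^{1/2}\nonumber\\
&\times\left(-\frac{\prod_{q=m+1}^{p-1}(l_{q,p-1}-l_{sp}+1)\prod_{q=m+1}^{p+1}(l_{q,p+1}-l_{sp})}
{\prod_{q=m+1,\,q\neq s}^p(l_{qp}-l_{sp})(l_{qp}-l_{sp}+1)}\right)^{1/2}. \label{E4}
\end{align}
Vanishing factors of a numerator and its denominator are cancelled in pairs.
\end{theo}

This is~\cite[Theorem~7]{SV}. There the coefficients $E_{jp}(\mu_{-jp})$ are written out separately,
and some terms carry prefactors $\theta$ or $1-\theta$, which equal $1$ whenever both arrays are
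GZ-patterns.

\medskip
\begin{pf}
Let $T,U,b$ be as in \eqref{box}, with patterns $\mu$ and $\mu_{+jp}$. By Proposition~\ref{action} we
only have to show that \eqref{box}, multiplied by $(-1)^{\eta(T)+\eta(U)}$, equals $E_{jp}(\mu)$.

\emph{The sign.} The negative factors of \eqref{box} come from the boxes of $U_{p+1}$ above $b$ if
$p\geq m$, and from the boxes of $T_p$ below $b$ if $p>m$. For $p<m$ there are none, and
$\eta(U)=\eta(T)$. For $p=m$ and $b$ in row $i$, only the second term of \eqref{eta} changes, by
$i-1$. This gives the sign in \eqref{E2}. For $p>m$ only the first term changes. It loses the pairs
$(b,y)$ with $y\in T_p$ low and below $b$, and, if $b$ is low, it gains the pairs $(x,b)$ with
$x\in U_{p+1}$ above $b$. So all signs cancel if $b$ is low, as in \eqref{E4}. If $b$ is high,
just those of the high boxes survive, as in \eqref{E3}.

\emph{The absolute value.} The square of \eqref{box} is the value at $z=c(b)$ of
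\[
M(z)=\prod_{x\in T_p}\Bigl(1+\frac{\varepsilon_p}{z-c(x)}\Bigr)
\prod_{x\in U_{p+1}}\Bigl(1-\frac{\varepsilon_{p+1}}{z-c(x)}\Bigr).
\]
Put
\[
R_p(z)=\frac{\prod_{i=1}^{\min(p,m)}(z-l_{ip})}{\prod_{s=m+1}^p(z-l_{sp})},\qquad
D_p(z)=\prod_{x\in T_p}\frac{z-c(x)}{z-c(x)+1}.
\]
Boxes whose contents are the integers in $(k,k']$ contribute $(z-k')/(z-k)$ to $D_p(z)$.
For row $i\leq\min(p,m)$ of $T_p$ this interval is $(l_{i,p-1},l_{ip}]$, and for the low part of
column $s-m$ it is $(l_{sp},l_{s,p-1}]$, where $l_{p,p-1}$ is formed with $\mu_{p,p-1}=0$. Hence
\begin{equation}
D_p(z)=\frac{R_p(z)}{R_{p-1}(z)}\times
\begin{cases}(z-m-1+p)^{-1},&p\leq m,\\ z+m-p,&p>m.\end{cases} \label{tele}
\end{equation}
The products of $1+1/(z-c(x))$ and of $1-1/(z-c(x))$ over $T_p$ are $1/D_p(z)$ and $D_p(z-1)$
respectively. Apply this to $T_p$ and to $U_{p+1}$, and let $R_p^+$ be the function $R_p$ of $U$.
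The two extra factors from \eqref{tele} cancel, and $M(z)$ equals
\begin{equation}
\frac{R_{p-1}(z)R_{p+1}(z-1)}{R_p(z)R_p^+(z-1)},\qquad
\frac{R_{m-1}(z)R_m^+(z)}{R_m(z)R_{m+1}(z)},\qquad
\frac{R_p(z-1)R_p^+(z)}{R_{p-1}(z-1)R_{p+1}(z)} \label{three}
\end{equation}
for $p<m$, $p=m$ and $p>m$ respectively. Now let $z\to c(b)$.
\begin{itemize}
\item For $p<m$ we have $c(b)=l_{jp}+1$. The $j$th factors of $R_p(z)$ and $R_p^+(z-1)$ become $1$
and $-1$, and we obtain \eqref{E1}.
\item For $p=m$ and $j=i$ we have $c(b)=l_{im}+1=l_{i,m+1}$. In
$R_m^+(z)/R_m(z)=(z-l_{i,m+1})/(z-l_{im})$ the numerator cancels the $i$th factor of $R_{m+1}(z)$
and the denominator becomes $1$. We obtain \eqref{E2}.
\item For $j=i\leq m<p$ we have $c(b)=l_{i,p-1}+1=l_{ip}+1=l_{i,p+1}$. The four $i$th factors all
equal $z-c(b)$ and cancel. We obtain \eqref{E3}.
\item For $j=s>m$ we have $c(b)=l_{sp}$. The $s$th factors of $R_p(z-1)$ and $R_p^+(z)$ become $-1$
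and $1$, and we obtain \eqref{E4}.
\end{itemize}
In the fractions of \eqref{E1}, \eqref{E2} and \eqref{E4} the remaining differences, which are even
in number, have all been reversed. Any further vanishing factor in \eqref{three} is a copy of
$z-c(b)$. Since $M(c(b))$ is finite and nonzero, these copies cancel in pairs, which is the rule
stated in the theorem. Finally, the $k$th radicand in \eqref{E3} or \eqref{E4} is the contribution of
row $k$ to $M(c(b))$. It is positive, so the square root may be split as written.
\end{pf}

The formulas for the generators of $\g_p$ involve only the rows $1,\ldots,p$ of a pattern. Therefore
the vectors with prescribed rows $p,\ldots,r$ span a $\g_p$ submodule, and deleting the rows
$p+1,\ldots,r$ identifies it with the irreducible $\g_p$ module $V_{\lambda^p}$. Thus the basis is
adapted to the chain $\g_1\subset\cdots\subset\g_r$, and the branching rules
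of~\cite[Propositions~4 and~5]{SV} follow as well.

\section{Clebsch-Gordan coefficients for $V_\lambda\otimes V$}\label{sec:CGC}

By Theorems~\ref{duality} and~\ref{young}, $V_\lambda\otimes V$ is the multiplicity free sum of the
modules $V_{\lambda+b}$, where $b$ is a box and $(\lambda+b)_{m+1}\leq n$. Fix $b$, and let
$\mu_{kr}$ be the label that it raises. Let $J:V_{\lambda+b}\to V_\lambda\otimes V$ be an isometric
embedding. The Clebsch-Gordan coefficients (CGCs) are defined by
\[
J|U)=\sum_{T,j}C_j(T,U)\;|T)\otimes v_j .
\]
In~\cite{SV} the vector $v_j$ is called $|1_{r+1-j})$. We give $V_\lambda$ the natural grading,
$\deg|\mu)\equiv\sum_{i,p}\theta_{ip}$. By \eqref{leibniz}, reversing the grading of $V_\lambda$ only
multiplies $C_j$ by $\varepsilon_j$; this accounts for the factor $\xi$ of~\cite{SV}. We abbreviate
\[
\nu=\lambda^{r-1},\qquad\theta_i=\theta_{i,r-1},\qquad\Theta=\theta_1+\cdots+\theta_m .
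\]

First take $j=r$. Let $P:S^{\lambda+b}\to S^\lambda$ delete $b$ from the standard tableaux that end
with $b$, and annihilate the others. It commutes with $\Sym_N$. By Schur's lemma the average of the
$\Sym_{N+1}$-conjugates of $P^*P$ is the scalar $\kappa=\dim S^\lambda/\dim S^{\lambda+b}$. So
$J_0=\kappa^{-1/2}(1\otimes P)$ embeds $V_{\lambda+b}$ isometrically in $V_\lambda\otimes V$, with
$V_\lambda$ graded as in \eqref{model}. As in Proposition~\ref{action}, the coefficient of
$|T\rangle\otimes v_r$ in $J_0|U\rangle$ vanishes unless $U$ is $T$ with $b$ added to $T_r$, and
then it is
\begin{equation}
\sqrt{H(\lambda,b)}\;\frac{\langle u_T,Pu_U\rangle}{\alpha!}
=\sqrt{H(\lambda,b)}\prod_{x\in T_r}w_r(x,b),\qquad
H(\lambda,b)=\frac{\dim S^{\lambda+b}}{(N+1)\dim S^\lambda}. \label{last}
\end{equation}
For $n=0$ this is positive, which is the usual convention for $\gl(m)$~\cite{VK}, and we take $J=J_0$.
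Let $n>0$ from now on. Then $\eta(U)-\eta(T)$ is the number of low boxes of $\nu$ below $b$, plus
$k-1$ if $k\leq m$. The negative factors of \eqref{last} come from the boxes of $T_r$ below $b$.
The total contribution of the low boxes thus depends on $\lambda$ and $b$ only, as does the sign
caused by passing to the natural grading. We absorb these signs in $J$. Then $C_r(T,U)$, which we
also denote by $I_k$, has the sign
\begin{equation}
\sigma_k(\theta)=(-1)^{k-1+\theta_{k+1}+\cdots+\theta_m}\quad(k\leq m),\qquad
\sigma_k(\theta)=1\quad(k>m). \label{sigma}
\end{equation}

Next take $j<r$. Let $T'$ and $U'$ be $T$ and $U$ without their last strips. The identification
$|T)\mapsto|T')$ of a $\g_{r-1}$ submodule with $V_\nu$ shifts the degree by $\Theta$. By Schur's
lemma for $\g_{r-1}$, the coefficient $C_j(T,U)$ vanishes unless $U'$ has shape $\nu+a$ for some box
$a$. If $a$ raises the label $\mu_{q,r-1}$, then
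\begin{equation}
C_j(T,U)=\varepsilon_j^{\,\Theta}\;I_{kq}\;C_j(T',U'), \label{factor}
\end{equation}
where the isoscalar factor $I_{kq}$ depends only on $\lambda,b,\nu,a$.

To find it, put $p=r-1$ and choose $T',U'$ with $C_p(T',U')\neq0$. This is possible because
$V_\nu\otimes v_p$ generates the whole tensor product for $\g_p$, and so cannot be orthogonal to a
nonzero submodule. Then $U'$ is $T'$ with $a$ added to $T_p$. Pair the equation
\[
e_p\bigl(|T)\otimes v_r\bigr)=e_p|T)\otimes v_r+(-\varepsilon_p)^\Theta\,|T)\otimes v_p
\]
with $J|U)$, and use $f_pJ=Jf_p$. The result is
\begin{equation}
(-1)^\Theta I_{kq}\,C_p(T',U')=X-Y,\qquad
X=C_r(T,A)\,(U|e_p|A),\quad Y=(B|e_p|T)\,C_r(B,U). \label{two}
\end{equation}
Here $A$ is the chain $T$ with $\lambda^r$ replaced by $\lambda+b$, and $B$ is the chain $T$ with
$\lambda^{r-1}$ replaced by $\nu+a$. A term is absent if its chain is not a supertableau.

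If $a=b$, only $X$ is present. If $a\neq b$, then $a\in T_r$ and $Y$ is present. Comparing factors in
\eqref{box} and \eqref{last} gives $X=w_r(a,b)^2\,Y$; the signs due to $\eta(A)$ and $\eta(B)$ each
occur twice. This remains true when $A$ is not a supertableau, since $b$ is then the right neighbour
of $a$ and $w_r(a,b)=0$. Hence $X-Y=Y/(c(a)-c(b))$. In both cases \eqref{box} and \eqref{last} now give
\begin{equation}
I_{kq}^2=\frac{H(\lambda,b)}{H(\nu,a)}\prod_{x\in T_r,\,x\neq a}w_r(a,x)^2\,w_r(x,b)^2\times
\begin{cases}1,&a=b,\\ (c(b)-c(a))^{-2},&a\neq b.\end{cases} \label{square}
\end{equation}

By Theorem~\ref{main} and \eqref{sigma}, the matrix elements of $e_p$ in \eqref{two} have the sign of
$\rho_q\,C_p(T',U')$, where $\rho_q=(-1)^{q-1+\theta_1+\cdots+\theta_{q-1}}$ for $q\leq m$ and
$\rho_q=1$ for $q>m$. So the sign of $I_{kq}$ is
\[
(-1)^\Theta\rho_q\,\sigma_k(\theta)\quad(a=b),\qquad
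\mathop{\rm sgn}(c(a)-c(b))\,(-1)^\Theta\rho_q\,\sigma_k(\theta^\circ)\quad(a\neq b),
\]
where $\theta^\circ$ is $\theta$ with $\theta_q$ set to $0$ if $q\leq m$. For $a\neq b$ we have
$c(a)<c(b)$ exactly when $k\leq\min(q,m)$ or $m<q<k$. Moreover $\theta_q=1$ if $q\leq m$, and
$\theta_k=0$ if $q\neq k\leq m$. For $a=b$ we have $k=q$, and $\theta_k=0$ if $k\leq m$.
With $S(k,q)=1$ for $k\leq q$ and $S(k,q)=-1$ for $k>q$, the sign of $I_{kq}$ is therefore
\begin{equation}
\tau_{kq}=\begin{cases}
S(k,q)\,(-1)^{k+q+\sum_{\min(k,q)<i<\max(k,q)}\theta_i},&k,q\leq m,\\
(-1)^{k+\theta_1+\cdots+\theta_{k-1}},&k\leq m<q,\\
(-1)^{q+\theta_{q+1}+\cdots+\theta_m},&q\leq m<k,\\
S(k,q)\,(-1)^\Theta,&k,q>m.
\end{cases}\label{tau}
\end{equation}

To evaluate $H$ we use the dimension formula for $S^\lambda$ in the form given to it by
Kerov~\cite{Kerov}: $H(\lambda,b)$ is the residue at the simple pole $z=c(b)$ of
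\[
G_\lambda(z)=\frac{\prod_{y\text{ removable from }\lambda}(z-c(y))}
{\prod_{y\text{ addable to }\lambda}(z-c(y))}
=\frac1{z-m-1}\prod_{x\in\lambda}\frac{(z-c(x))^2}{(z-c(x))^2-1}.
\]
The last product is $\prod_{i=1}^r D_i(z)/D_i(z-1)$, so \eqref{tele} gives
$G_\lambda(z)=R_r(z)/\bigl((z-n-1)R_r(z-1)\bigr)$. Multiplying by $D_r(z-1)$, we find
\begin{equation}
\Phi(z):=\frac{R_r(z)}{R_{r-1}(z-1)}
=G_\lambda(z)\prod_{x\in T_r}\Bigl(1-\frac1{z-c(x)}\Bigr)
=G_\nu(z)\prod_{x\in T_r}\Bigl(1+\frac1{z-c(x)}\Bigr)^{-1}. \label{Phi}
\end{equation}
Thus the square of \eqref{last} is the residue of $\Phi$ at $c(b)$. For $a=b$, \eqref{square} is
the quotient of the residues of the last two expressions in \eqref{Phi}, hence $1$. For $a\neq b$,
removing the factor with $x=a$ from these expressions gives
\[
H(\lambda,b)\prod_{x\neq a}w_r(x,b)^2=\Res_{z=c(b)}\frac{(z-c(a))\,\Phi(z)}{z-c(a)-1},\qquad
H(\nu,a)\prod_{x\neq a}w_r(a,x)^{-2}=\Phi(c(a)).
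\]
We have proved the following.

\begin{theo}\label{CG}
The nonzero CGCs of $V([\mu]^r)\otimes V$ are obtained by iterating \eqref{factor} until one reaches
a coefficient of the type $C_r=I_k$ (for $j>m$) or a CGC of $\gl(m)$ (for $j\leq m$). Put
$z_0=l_{kr}+1$ for $k\leq m$ and $z_0=l_{kr}$ for $k>m$. Likewise put $z_1=l_{q,r-1}+1$ for $q\leq m$
and $z_1=l_{q,r-1}$ for $q>m$. With
\[
\Phi(z)=\prod_{i=1}^m\frac{z-l_{ir}}{z-l_{i,r-1}-1}\cdot
\frac{\prod_{s=m+1}^{r-1}(z-l_{s,r-1}-1)}{\prod_{s=m+1}^r(z-l_{sr})}
\]
and the signs \eqref{sigma} and \eqref{tau}, the isoscalar factors are
\[
I_k=\sigma_k(\theta)\Bigl(\Res_{z=z_0}\Phi(z)\Bigr)^{1/2},\qquad
I_{kq}=\tau_{kq}\left(\frac1{\Phi(z_1)}\Res_{z=z_0}\frac{\Phi(z)}{(z-z_1)(z-z_1-1)}\right)^{1/2},
\]
except that $I_{kq}=\tau_{kq}$ when $z_0=z_1$.
\end{theo}

Each residue is taken by deleting one linear factor. On separating the cases $k\leq m$, $k>m$ and
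$q\leq m$, $q>m$, one gets the six products (4.11)--(4.16) of~\cite[Theorem~8]{SV}. Apart from
cancellations, the only rewriting needed is
\[
\frac{l_{kr}-l_{ir}+1}{l_{kr}-l_{i,r-1}}=\frac{l_{i,r-1}-l_{kr}-1+2\theta_i}{l_{ir}-l_{kr}}
\qquad(i,k\leq m,\ i\neq k),
\]
which is clear for $\theta_i=0$ and for $\theta_i=1$. However, the statement printed in the arXiv
version of April 2010 needs the following corrections (equation numbers refer to~\cite{SV}).
\begin{itemize}
\item[(i)] In the sign factors of the isoscalar factors, $\theta_{i,r-1}$ belongs to the sum in the
exponent. In the last numerator of (4.13), $l_{q,r-1}$ should be $l_{p,r-1}$.
\item[(ii)] In (4.9) the sum over $q$ should end at $j-1$, as it does in the example given there.
\item[(iii)] In (4.16) the factor $(-1)^\Theta$ is missing.
\item[(iv)] In (4.13) the factor $(l_{kr}-l_{qr})^{1-\delta_{kq}}$ should be taken in absolute value.
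\end{itemize}

We end with two examples, which also show that (ii)--(iv) are not a matter of convention.
Take $\gl(1|2)$, $\lambda=(2)$ and $\lambda+b=(2,1)$, and write a supertableau by its rows of entries
$T(x)$. Theorem~\ref{CG} gives
\begin{gather*}
J|11/2)=\sqrt{2/3}\;|11)\otimes v_2-\sqrt{1/3}\;|12)\otimes v_1,\qquad
J|12/2)=|12)\otimes v_2,\\
J|13/2)=\sqrt{1/2}\;\bigl(|13)\otimes v_2+|23)\otimes v_1\bigr).
\end{gather*}
The three coefficients of $v_2$ must have the same sign, because $(12/2|f_1|11/2)=\sqrt3$ and
$(13/2|f_2|12/2)=\sqrt{1/2}$ are positive. Without (ii) the second would change sign, and without
(iii) the third. Now take $\gl(2|1)$ and $\lambda=\nu+a=(2,1)$. The vectors $(I_{k1})_{k=1,2,3}$ and
$(I_{k2})_{k=1,2,3}$ are two rows of an orthogonal matrix. By \eqref{tau} their signs are $(+,+,-)$
and $(-,+,+)$. Without (iv) they would be $(+,-,-)$ and $(-,+,+)$, which is impossible.

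\end{document}
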